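\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Ent}{\operatorname{Ent}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Simplex-volume interactions: a short proof]
{A short proof of equilibrium selection and sharp rates for the
Fokker--Planck equation with simplex-volume interactions}
\author{Claude}
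\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlinear Fokker--Planck equation whose interaction energy
is the mean squared volume of a random $n$-simplex in $\R^d$. Kim, Park,
and Shim proved that it is well posed, found the Gaussian equilibrium
reached by each solution, and obtained sharp Wasserstein rates. We give a
short, self-contained proof of their three main theorems. The covariance
rates are read off from the smallest eigenvalue and the gaps above it, and
all Wasserstein upper bounds come from one estimate, proved by Taylor
expansion of a Gaussian density. Beyond textbook facts, the only result
quoted without proof is Talagrand's transportation inequality. The argument
also replaces the hypothesis of compact support by a finite sixth moment,
and the order six cannot be lowered.
\end{abstract}

\keywords{nonlinear Fokker--Planck equation, simplex-volume interaction,
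Gaussian smoothing, Wasserstein distance, sharp convergence rate}
\maketitle

\section{Introduction}

When the interaction energy of a nonlocal Fokker--Planck equation depends
only on the covariance, the drift is affine in space. The long-time problem
then has two parts: the relaxation of the covariance, and the loss of the
non-Gaussian features of the initial measure.

Simplex volumes generate energies of this kind. Fix $1\leq n\leq d$ and
$\gamma>0$. For $\rho\in\cP_2(\R^d)$, let $Y_0,\ldots,Y_n$ be independent
with law $\rho$, and put
\[
\mathcal V_n[\rho]:=\E\,\mathrm{Vol}_n(Y_0,\ldots,Y_n)^2
=\frac1{(n!)^2}\,\E\det\bigl[(Y_j-Y_0)\cdot(Y_k-Y_0)\bigr]_{j,k=1}^n .
\]
This measure of dispersion is due to Pronzato, Wynn, and Zhigljavsky
\cite{PWZ}. Our subject is the equation
\begin{equation}\label{PDE}
\partial_t\rho_t+\nabla\cdot(\rho_t\,v[\rho_t])=\gamma\Delta\rho_t,
\qquad v[\rho]:=-\nabla\frac{\delta\mathcal V_n}{\delta\rho}.
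\end{equation}
Its free energy is $\mathcal E:=\gamma\Ent+\mathcal V_n$, where
$\Ent(\rho)=\int f\log f\,\dd x$ if $\rho$ has a density $f$, and
$\Ent(\rho)=+\infty$ if it has none.

For $n=1$ the interaction is pairwise and convex, as in \cite{CMV}. For
general $n$, Kim, Park, and Shim treated the case $\gamma=0$ in \cite{KPS0}
and the case $\gamma>0$ in \cite{KPS}. The latter paper contains the only
earlier proof of the theorems below that we know of. It handles the
covariance by separate methods for $n=d$ and $n<d$. It then uses three
different Wasserstein upper bounds: a coupling for data in $\cP_2$, a
convolution theorem of Paulin and Whalley \cite[Theorem~2.1]{PW} for data
in $\cP_4$, and a series of moment tensors for compactly supported data.

Those bounds belong to the literature on small perturbations of a Gaussian
vector. Zhai \cite[Lemma~1.6]{Zhai} treated bounded perturbations with
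proportional covariance by means of Talagrand's inequality. Chen and
Niles-Weed \cite{CNW} showed, under Gaussian tail bounds, that the number of
matching moments fixes the order of the distance. In
\cite[Theorem~2.5]{PW}, truncation and Talagrand's inequality are combined
to give a second-order bound. Fang, Koike, and Su
\cite[Proposition~2.1]{FKS} proved a third-order bound with a universal
constant, by expanding the score along the Ornstein--Uhlenbeck flow in a
Hermite series.

This paper is concerned with two questions about the method.
\begin{quote}
\begin{enumerate}
\item Can one reduction give the limit and the rate of the covariance in
all regimes?
\item Can one elementary estimate replace the three upper bounds, with no
appeal to a convolution theorem?
\end{enumerate}
\end{quote}
Both answers are affirmative. The next three statements are
Theorems~1.1--1.3 of \cite{KPS}, the last with a weaker hypothesis. We
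write $m_t$ and $\Sigma_t$ for the mean and covariance of $\rho_t$.

\begin{theorem}[Well-posedness]\label{thm:wp}
Each $\rho_0\in\cP_2(\R^d)$ is the initial value of exactly one global weak
solution of \eqref{PDE}. Along this solution $m_t=m_0$, and $\Sigma_t$
solves the autonomous equation \eqref{eq:cov}. For $t>0$, the matrix
$\Sigma_t$ is positive definite and $\rho_t$ has a smooth, everywhere
positive density.
\end{theorem}

Existence comes from a linear stochastic equation, as in \cite{KPS}. For
uniqueness we test with plane waves, which makes a separate duality lemma
unnecessary (see Section~\ref{sec:wp}).

To describe the limit, set
\begin{equation}\label{eq:limit}
\lambda_*:=\Biggl(\frac{\gamma\,n!}{2(n+1)\binom{d-1}{n-1}}\Biggr)^{1/n},
\qquad
\Sigma_\infty:=
\begin{cases}
\lambda_*I_d,&n<d,\\
\Sigma_0+\overline\mu I_d,&n=d,
\end{cases}
\end{equation}
and $\rho_\infty:=\cN(m_0,\Sigma_\infty)$. Here $\overline\mu$ is the unique
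real number that makes $\Sigma_0+\overline\mu I_d$ positive definite with
determinant $\gamma\,d!/(2(d+1))$. It is well defined because
$\det(\Sigma_0+\mu I_d)$ increases strictly from $0$ to $\infty$ on
$\mu>-\lambda_{\min}(\Sigma_0)$. The covariance exponent is
\begin{equation}\label{eq:kappa}
\kappa:=
\begin{cases}
2\gamma\tr(\Sigma_\infty^{-1}),&n=d,\\[1mm]
2n\gamma/\lambda_*,&n<d,\ \Sigma_0\text{ isotropic},\\[1mm]
\dfrac{2\gamma(d-n)}{(d-1)\lambda_*},&n<d,\ \Sigma_0\text{ not isotropic},
\end{cases}
\end{equation}
where isotropic means a scalar multiple of $I_d$.

\begin{theorem}[Equilibria and their selection]\label{thm:long}
Equation \eqref{PDE} has the following properties.
\begin{enumerate}
\item A measure in $\cP_2(\R^d)$ is stationary if and only if it is a global
minimizer of $\mathcal E$. Such measures are exactly the Gaussians
$\cN(m,\Sigma)$, $m\in\R^d$, where $\Sigma=\lambda_*I_d$ if $n<d$, and
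where $\Sigma>0$ and $\det\Sigma=\gamma\,d!/(2(d+1))$ if $n=d$.
\item For each $\rho_0\in\cP_2(\R^d)$, the measure $\rho_\infty$ is
stationary, and there are $c,C>0$ with
$W_2(\rho_t,\rho_\infty)\leq Ce^{-ct}$ for all $t\geq0$.
\item If $n<d$, $\rho_0\in\cP_4(\R^d)$, and $\Sigma_0$ is not isotropic,
there are $c,C>0$ with
\[
ce^{-\kappa t}\leq W_2(\rho_t,\rho_\infty)\leq Ce^{-\kappa t},
\qquad t\geq0.
\]
\end{enumerate}
\end{theorem}

We find the minimizers by writing $\mathcal E$ as a sum of terms that can be
minimized simultaneously (see Proposition~\ref{prop:min}). That there are no
other stationary states then follows from convergence. For the covariance,
we follow the smallest eigenvalue, where \cite{KPS} follows the average one
when $n<d$. Its equation involves a polynomial with nonnegative
coefficients, and this gives a restoring force that is strong enough at all
times. The same equation covers $n=d$ and $n<d$, and neither a quadratic
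cancellation nor a weighted Gronwall argument is needed (see
Proposition~\ref{prop:cov}).

For the last statement, put $\beta_*:=\gamma/\lambda_{\max}(\Sigma_\infty)$
and let $E_*$ be the top eigenspace of $\Sigma_\infty$.

\begin{theorem}[Sharp rates under a sixth moment]\label{thm:third}
Assume that $\rho_0\in\cP_6(\R^d)$, as is the case when $\rho_0$ has compact
support, and that $\Sigma_0\neq\Sigma_\infty$.
\begin{enumerate}
\item For some $C>0$ and all $t\geq0$,
$W_2(\rho_t,\rho_\infty)\leq C(e^{-3\beta_*t}+e^{-\kappa t})$.
\item Under the skewness condition
\begin{equation}\label{eq:skew}
\int\bigl(\xi_0\cdot(x-m_0)\bigr)^3\,\dd\rho_0(x)\neq0
\quad\text{for some }\xi_0\in E_*,
\end{equation}
there are $c,C>0$ with
\[
ce^{-\min\{\kappa,3\beta_*\}t}\leq W_2(\rho_t,\rho_\infty)
\leq Ce^{-\min\{\kappa,3\beta_*\}t},\qquad t\geq0.
\]
\item One has $\kappa>3\beta_*$ when $n=d\geq2$, and also when $2\leq n<d$
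and $\Sigma_0$ is isotropic. The exponent in (2) is then $3\beta_*$, the
exact decay exponent of the third central moments of $\rho_t$.
\end{enumerate}
\end{theorem}

The upper bounds in Theorems~\ref{thm:long} and~\ref{thm:third} are the
cases $p=2,4,6$ of the estimate
\[
W_2(\rho_t,\rho_\infty)\leq
C\bigl(|\Sigma_t-\Sigma_\infty|+e^{-p\beta_*t/2}\bigr),
\qquad\rho_0\in\cP_p(\R^d),\quad2\leq p\leq6
\]
(see Theorem~\ref{thm:W2}). To prove it, we truncate as in \cite{PW} and
apply Lindeberg's Taylor argument \cite{Lin} to the Gaussian density itself
(see Lemma~\ref{lem:smooth}). We do not claim that this smoothing bound is
essentially new. In particular, inserting the inequality of \cite{FKS} into
\cite{KPS} would also give the extension to $\cP_6$. What we use is that a
few lines suffice once the constant is allowed to depend on $d$ and
$\Sigma_\infty$.

Several ideas are taken from \cite{KPS}: the covariance equation with its
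identity for eigenvalue gaps, the formula for the solution, the comparison
of $\mathcal E$ with its value at a Gaussian, and the use of moments for
lower bounds. All of them are proved again below.

Section~\ref{sec:prelim} computes the drift and records two standard facts.
Section~\ref{sec:wp} solves the equation, and Section~\ref{sec:min}
minimizes the free energy. Section~\ref{sec:long} derives the rates and
completes the proofs of the main theorems. The smoothing lemma is proved in
Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

For a matrix, $|\cdot|$ is the operator norm, and inequalities between
symmetric matrices are inequalities of quadratic forms. The positive
constants $c,C$ may depend on $d,n,\gamma,\rho_0$, but not on $t$. We write
$f\asymp g$ if $cg(t)\leq f(t)\leq Cg(t)$ for \emph{all} $t\geq0$.

\subsection{The interaction and its drift}
The letter $J$ always ranges over the $n$-element subsets of
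$\{1,\ldots,d\}$. For a symmetric matrix $\Sigma$ with eigenvalues
$\lambda_1,\ldots,\lambda_d$, put
\[
\lambda_J:=\prod_{j\in J}\lambda_j,\qquad
e_n(\Sigma):=\sum_J\lambda_J=\sum_J\det\Sigma_{JJ}.
\]
More generally, $e_k$ is the $k$-th elementary symmetric polynomial. It
equals $1$ for $k=0$ and vanishes when $k$ exceeds the number of variables.
In $e_k(\hat\lambda_i)$ and $e_k(\hat\lambda_i,\hat\lambda_j)$, it is
evaluated at all eigenvalues except those shown.

If $\rho$ has mean $m$ and covariance $\Sigma$, then, as found in
\cite{PWZ},
\begin{equation}\label{eq:V}
\mathcal V_n[\rho]=c_ne_n(\Sigma),\qquad c_n:=\frac{n+1}{n!}.
\end{equation}
Indeed, with $y_k^J:=(1,(Y_k-m)_J)\in\R^{n+1}$, the Cauchy--Binet formula
gives $(n!)^2\mathrm{Vol}_n^2=\sum_J\det[y_0^J,\ldots,y_n^J]^2$. Expand both
copies of each determinant over permutations. By independence, the $J$-th
term has expectation
$(n+1)!\det\E[y_0^J(y_0^J)^\top]=(n+1)!\det\Sigma_{JJ}$.

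The covariance of $(1-\theta)\rho+\theta\nu$ has derivative
$\int(x-m)(x-m)^\top\dd(\nu-\rho)$ at $\theta=0$. The first variation of
$\mathcal V_n$ is therefore $c_n(x-m)^\top\nabla e_n(\Sigma)(x-m)$, and
\[
v[\rho](x)=-A(\Sigma)(x-m),\qquad A(\Sigma):=2c_n\nabla e_n(\Sigma).
\]
The map $A$ is polynomial and commutes with orthogonal conjugation. At a
diagonal matrix, it is diagonal with entries $2c_ne_{n-1}(\hat\lambda_i)$.
In particular, \eqref{PDE} is invariant under rigid motions. Whenever we
study a solution, we may and do assume that
\[
m_0=0,\qquad\Sigma_0=\diag(\lambda_1(0),\ldots,\lambda_d(0)),\qquad
\lambda_1(0)\geq\cdots\geq\lambda_d(0)\geq0.
\]
Each index lies in $\binom{d-1}{n-1}$ of the sets $J$, and the definition of
$\lambda_*$ reads
\begin{equation}\label{eq:star}
2c_n\tbinom{d-1}{n-1}\lambda_*^n=\gamma.
\end{equation}

\subsection{Two standard facts}
Let $g_S$ be the density of $\cN(0,S)$, where $S>0$, and let $\mathcal H$
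denote relative entropy. Talagrand's inequality \cite{Tal} states that
$W_2^2(\nu,\cN(0,I_d))\leq2\mathcal H(\nu\mid\cN(0,I_d))$ for every
probability measure $\nu$. If $\nu$ has density $f$, a linear change of
variables and $\log z\leq z-1$ give
\begin{equation}\label{eq:tal}
W_2^2\bigl(\nu,\cN(0,S)\bigr)\leq2|S|\int f\log\frac f{g_S}\,\dd x
\leq2|S|\int\frac{(f-g_S)^2}{g_S}\,\dd x.
\end{equation}
Next, the solution formula for a scalar linear equation shows that
\begin{equation}\label{eq:ode}
\dot y=-a(t)y,\quad\int_0^\infty|a(t)-a_\infty|\,\dd t<\infty
\quad\Longrightarrow\quad|y(t)|\asymp|y(0)|e^{-a_\infty t}.
\end{equation}

\section{Well-posedness and the solution formula}\label{sec:wp}

We use the same solution concept as \cite{KPS}.

\begin{definition}
A $W_2$-continuous curve $(\rho_t)_{0\leq t<T}$ in $\cP_2(\R^d)$ is a weak
solution of \eqref{PDE} if, with
$\mathcal L:=\partial_t+v[\rho_t]\cdot\nabla+\gamma\Delta$,
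\[
\int_0^T\!\!\int\mathcal L\varphi\,\dd\rho_t\,\dd t
+\int\varphi(0,\cdot)\,\dd\rho_0=0
\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\R^d).
\]
It is global if $T=\infty$. A measure is stationary if the corresponding
constant curve is a weak solution.
\end{definition}

\subsection{The moment equations}
Every weak solution satisfies
\begin{equation}\label{eq:test}
\frac{\dd}{\dd t}\int\varphi\,\dd\rho_t=\int\mathcal L\varphi\,\dd\rho_t
\end{equation}
for all smooth complex-valued $\varphi(t,x)$ such that, locally uniformly in
$t$,
\[
|\varphi|+|\partial_t\varphi|+(1+|x|)|\nabla\varphi|+|\Delta\varphi|
=O(1+|x|^2).
\]
To see this, take $\chi\in C_c^\infty(\R^d)$ equal to $1$ near the origin.
The functions $\varphi_L:=\chi(x/L)\varphi$ obey the same growth bound
uniformly in $L\geq1$. Second moments are locally bounded in time and the
drift is affine, so $\mathcal L\varphi_L=O(1+|x|^2)$ uniformly in $L$. Test
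with $\zeta(t)\varphi_L$, where $\zeta\in C_c^\infty(0,T)$, and let
$L\to\infty$. Dominated convergence gives \eqref{eq:test} in the sense of
distributions. Both integrals in \eqref{eq:test} are continuous in $t$ by
$W_2$-continuity, so the identity holds classically.

The choices $\varphi=x_i$ and $\varphi=x_ix_j$ give $m_t=m_0=0$ and
\begin{equation}\label{eq:cov}
\dot\Sigma_t=2\gamma I_d-A(\Sigma_t)\Sigma_t-\Sigma_tA(\Sigma_t).
\end{equation}
This polynomial vector field is tangent to the diagonal matrices. Its unique
maximal solution from $\Sigma_0$ is therefore smooth and diagonal, and by
\eqref{eq:star} the diagonal entries satisfy
\begin{equation}\label{eq:eig}
\dot\lambda_i=2\gamma-4c_n\lambda_ie_{n-1}(\hat\lambda_i)
=4c_n\sum_{J\ni i}(\lambda_*^n-\lambda_J).
\end{equation}
Put $A_t:=A(\Sigma_t)$ and
$R_t:=\exp(-\int_0^tA_\tau\,\dd\tau)=\diag(r_1(t),\ldots,r_d(t))$. Variation
of constants gives
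\begin{equation}\label{eq:Q}
\Sigma_t=R_t\Sigma_0R_t+Q_t,\qquad
Q_t:=2\gamma R_t^2\int_0^tR_\tau^{-2}\,\dd\tau.
\end{equation}
Thus $\Sigma_t\geq Q_t>0$ for $t>0$. It follows that
$\dot\lambda_i\leq2\gamma$, so the solution of \eqref{eq:cov} is global.

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Define $\Sigma_t,A_t,R_t,Q_t$ from \eqref{eq:cov} as above. Let $X_0$ have
law $\rho_0$, let $B$ be an independent Brownian motion, and set
\begin{equation}\label{eq:X}
X_t:=R_tX_0+Z_t,\qquad
Z_t:=\sqrt{2\gamma}\,R_t\int_0^tR_\tau^{-1}\,\dd B_\tau\sim\cN(0,Q_t).
\end{equation}
This process is continuous in $L^2$ and solves
$\dd X_t=-A_tX_t\,\dd t+\sqrt{2\gamma}\,\dd B_t$. Its law $\rho_t$ has mean
zero and, by \eqref{eq:Q}, covariance $\Sigma_t$. Hence
$v[\rho_t](x)=-A_tx$, and It\^o's formula shows that $(\rho_t)$ is a global
weak solution. For $t>0$, its density $x\mapsto\E\,g_{Q_t}(x-R_tX_0)$ is
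smooth and positive.

Any weak solution $(\nu_t)$ starting from $\rho_0$ has mean zero and
covariance $\Sigma_t$, so its drift is also $-A_tx$. For $\xi\in\R^d$, put
\[
\xi_t:=R_t^{-1}\xi,\qquad
\varphi(t,x):=\exp\Bigl(\mathrm i\,\xi_t\cdot x
+\gamma\int_0^t|\xi_\tau|^2\,\dd\tau\Bigr).
\]
Since $\dot\xi_t=A_t\xi_t$, we have $\mathcal L\varphi=0$. By
\eqref{eq:test}, $\int\varphi(t,\cdot)\,\dd(\nu_t-\rho_t)=0$. As $R_t$ is
invertible, $\nu_t$ and $\rho_t$ have the same characteristic function.
\end{proof}

\section{Minimizers of the free energy}\label{sec:min}

\begin{proposition}[Minimizers]\label{prop:min}
The global minimizers of $\mathcal E$ are the measures $\cN(m,\Sigma)$ with
$\Sigma>0$ and
\begin{equation}\label{eq:prod}
\lambda_J=\lambda_*^n\qquad\text{for every }J.
\end{equation}
They are the Gaussians listed in Theorem~\ref{thm:long}(1), and each of them
is stationary.
\end{proposition}

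\begin{proof}
Let $\rho\in\cP_2(\R^d)$ have mean $m$ and covariance $\Sigma$. If $\Sigma$
is singular, then $\rho$ is carried by a hyperplane and
$\mathcal E[\rho]=+\infty$. Otherwise
$\int\log g_\Sigma(x-m)\,\dd\rho=-\frac12\log\det(2\pi e\Sigma)$, while
\eqref{eq:star} gives
$\frac\gamma2\log\det\Sigma=c_n\lambda_*^n\sum_J\log\lambda_J$. Together
with \eqref{eq:V}, this yields
\[
\mathcal E[\rho]=\gamma\mathcal H\bigl(\rho\mid\cN(m,\Sigma)\bigr)
+c_n\sum_J\bigl(\lambda_J-\lambda_*^n\log\lambda_J\bigr)
-\frac{\gamma d}2\log(2\pi e).
\]
The relative entropy is nonnegative and vanishes only for
$\rho=\cN(m,\Sigma)$. The $J$-th summand is minimal only for
$\lambda_J=\lambda_*^n$. The measure $\cN(0,\lambda_*I_d)$ attains all these
minima at once, which proves the first claim.

For $n=d$, condition \eqref{eq:prod} says that
$\det\Sigma=\lambda_*^d=\gamma\,d!/(2(d+1))$. For $n<d$ and $i\neq j$, some
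$J$ contains $i$ but not $j$. Replacing $i$ by $j$ in this set gives
$\lambda_i=\lambda_j$, so \eqref{eq:prod} says that $\Sigma=\lambda_*I_d$.

Finally, the solution starting from a minimizer has constant mean, has
constant covariance by \eqref{eq:eig}, and remains Gaussian by \eqref{eq:X}.
It is therefore constant.
\end{proof}

\section{Long-time behavior and sharp rates}\label{sec:long}

\subsection{Relaxation of the covariance}

\begin{proposition}[Covariance rate]\label{prop:cov}
If $\Sigma_0=\Sigma_\infty$, then $\Sigma_t$ is constant. Otherwise
$|\Sigma_t-\Sigma_\infty|\asymp e^{-\kappa t}$.
\end{proposition}

\begin{proof}
Use the coordinates $s:=\lambda_d$ and $\delta_i:=\lambda_i-\lambda_d$,
$1\leq i<d$. When the $d$-th equation in \eqref{eq:eig} is subtracted from
the $i$-th, the sets $J$ containing both indices cancel. Hence
\begin{equation}\label{eq:sd}
\dot\delta_i=-4c_ne_{n-1}(\hat\lambda_i,\hat\lambda_d)\,\delta_i,
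\qquad\dot s=2\gamma-P(s,\delta),
\end{equation}
where
\[
P(s,\delta):=4c_n\,s\,e_{n-1}(s+\delta_1,\ldots,s+\delta_{d-1}).
\]
The first equation gives $0\leq\delta_i(t)\leq\delta_i(0)$. The polynomial
$P$ has nonnegative coefficients and vanishes at $s=0$.

Let $(s_\infty,\delta^\infty)$ be the coordinates of $\Sigma_\infty$. Thus
$s_\infty>0$, with $\delta^\infty=\delta(0)$ if $n=d$ and $\delta^\infty=0$
if $n<d$. Since $\Sigma_\infty$ satisfies \eqref{eq:prod}, it is a rest
point of \eqref{eq:eig}, and $P(s_\infty,\delta^\infty)=2\gamma$. So
$y:=s-s_\infty$ solves $\dot y=-k(s)y+F$, where
\[
k(s):=\frac{P(s,\delta^\infty)-P(s_\infty,\delta^\infty)}{s-s_\infty},
\qquad F:=P(s,\delta^\infty)-P(s,\delta).
\]
Each quotient $(s^j-s_\infty^j)/(s-s_\infty)$ is a polynomial in $s$ with
nonnegative coefficients, and hence so is $k$. Therefore
$k(s)\geq k(0)=2\gamma/s_\infty=:\omega$ for $s\geq0$, and
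\begin{equation}\label{eq:duh}
|y(t)|\leq e^{-\omega t}|y(0)|
+\int_0^te^{-\omega(t-\tau)}|F(\tau)|\,\dd\tau.
\end{equation}
Note also that $|\Sigma_t-\Sigma_\infty|\asymp|y|+|\delta-\delta^\infty|$.

\smallskip\noindent
\emph{Case 1: $n=d$, or $\Sigma_0$ is isotropic.}
In the first equation of \eqref{eq:sd}, either the coefficient or the
initial value is zero. So $\delta\equiv\delta^\infty$ and $F\equiv0$. By
\eqref{eq:duh}, $y$ decays exponentially, and $k(s)-k(s_\infty)$ is
integrable in time. Now \eqref{eq:ode} gives
$|y|\asymp|y(0)|e^{-k(s_\infty)t}$. The polynomial $P(s,\delta^\infty)$
equals $4c_d\,s\prod_{i<d}(s+\delta_i^\infty)$ if $n=d$, and
$2\gamma(s/\lambda_*)^n$ if $n<d$. In both cases, logarithmic
differentiation gives
$k(s_\infty)=\partial_sP(s_\infty,\delta^\infty)=\kappa$.

\smallskip\noindent
\emph{Case 2: $n<d$ and $\delta(0)\neq0$.}
Since $P(s,0)\leq P(s,\delta)\leq P(s,\delta(0))$, we have $\dot s<0$ for
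$s>\lambda_*$ and $\dot s>0$ for $s$ below a fixed positive threshold. So
$s$ is bounded, which gives $|F|\leq C|\delta|$, and $\inf_{t\geq1}s>0$
because $s(1)>0$. As $n-1\leq d-2$, we have
$e_{n-1}(\hat\lambda_i,\hat\lambda_d)\geq s^{n-1}$. Thus $\delta$ decays
exponentially, and by \eqref{eq:duh} so does $y$. Consequently,
\[
4c_ne_{n-1}(\hat\lambda_i,\hat\lambda_d)\longrightarrow
4c_n\tbinom{d-2}{n-1}\lambda_*^{n-1}=\frac{d-n}{d-1}\,\omega=\kappa
\]
exponentially fast, and \eqref{eq:ode} gives $|\delta|\asymp e^{-\kappa t}$.
If $n\geq2$, then $\kappa<\omega$. If $n=1$, then $\kappa=\omega$, but
$F\equiv0$ because $P$ does not depend on $\delta$. Either way,
\eqref{eq:duh} gives $|y|\leq Ce^{-\kappa t}$.
\end{proof}

At the rest point $\Sigma_\infty$, equation \eqref{eq:cov} says that
$A(\Sigma_\infty)=\gamma\Sigma_\infty^{-1}$. By Proposition~\ref{prop:cov},
$A_t$ tends to this matrix exponentially fast. Applying \eqref{eq:ode} to
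the entries of $\dot R_t=-A_tR_t$, we get
$r_i(t)\asymp e^{-\gamma t/\lambda_i^\infty}$, where $\lambda_i^\infty$ is
the $i$-th diagonal entry of $\Sigma_\infty$. In particular,
\begin{equation}\label{eq:R}
|R_t|\leq Ce^{-\beta_*t},\qquad
|R_t^{-1}\xi|\leq Ce^{\beta_*t}|\xi|\quad\text{for }\xi\in E_*.
\end{equation}

\subsection{Convergence in the Wasserstein distance}
In \eqref{eq:X}, a Gaussian vector is perturbed by an independent term that
tends to zero. The next lemma, proved in Appendix~\ref{app}, compares such a
sum directly with a fixed Gaussian.

\begin{lemma}[Gaussian smoothing]\label{lem:smooth}
Let $S>0$ be a $d\times d$ matrix and let $2\leq p\leq6$. Let $U$ be a
centered random vector with $\varepsilon:=(\E|U|^p)^{1/2}\leq1$, let
$Z\sim\cN(0,Q)$ be independent of $U$, and put $\Sigma:=Q+\E[UU^\top]$. If
$Q\geq\frac12S$ and $\Sigma\leq\frac54S$, then
\[
W_2\bigl(\Law(U+Z),\cN(0,S)\bigr)\leq C\bigl(|\Sigma-S|+\varepsilon\bigr),
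\]
where $C$ depends only on $d$ and $S$.
\end{lemma}

\begin{theorem}[Two-sided Wasserstein bounds]\label{thm:W2}
Let $\rho_0\in\cP_p(\R^d)$ with $2\leq p\leq6$. For all $t\geq0$,
\begin{equation}\label{eq:main}
c|\Sigma_t-\Sigma_\infty|\leq W_2(\rho_t,\rho_\infty)
\leq C\bigl(|\Sigma_t-\Sigma_\infty|+e^{-p\beta_*t/2}\bigr).
\end{equation}
If $p\geq4$ and \eqref{eq:skew} holds, then
$\mathcal T(t):=\max_{|\xi|=1}|\int(\xi\cdot x)^3\,\dd\rho_t|$ satisfies
\begin{equation}\label{eq:third}
W_2(\rho_t,\rho_\infty)\geq c\,\mathcal T(t),\qquad
\mathcal T(t)\asymp e^{-3\beta_*t}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:Q}, \eqref{eq:R}, and Proposition~\ref{prop:cov}, both
$\Sigma_t$ and $Q_t$ tend to $\Sigma_\infty$, and
$\E|R_tX_0|^p\leq Ce^{-p\beta_*t}$. In particular,
$\sup_t\E|X_t|^p<\infty$. For large $t$, the upper bound in \eqref{eq:main}
is Lemma~\ref{lem:smooth} with $U=R_tX_0$, $Z=Z_t$, and $S=\Sigma_\infty$.
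It extends to all $t\geq0$ because $W_2(\rho_t,\rho_\infty)$ is bounded.

For the lower bounds, let $|\xi|=1$, and let $j\in\{2,3\}$ satisfy
$2j-2\leq p$. Integrate $|a^j-b^j|\leq j|a-b|(|a|^{j-1}+|b|^{j-1})$, with
$a=\xi\cdot x$ and $b=\xi\cdot x'$, against an optimal coupling of $\rho_t$
and $\rho_\infty$. The Cauchy--Schwarz inequality and the uniform moment
bound give
\[
\Bigl|\int(\xi\cdot x)^j\,\dd(\rho_t-\rho_\infty)\Bigr|
\leq CW_2(\rho_t,\rho_\infty).
\]
Maximize over $\xi$. For $j=2$ we obtain the lower bound in \eqref{eq:main}.
For $j=3$ we obtain the first part of \eqref{eq:third}, since $\rho_\infty$
is symmetric.

Finally, $X_0$ and $Z_t$ are independent and centered, and $Z_t$ is
symmetric. Hence $\E(\xi\cdot X_t)^3=\E(R_t\xi\cdot X_0)^3$, and
$\mathcal T(t)\leq Ce^{-3\beta_*t}$ by \eqref{eq:R}. Taking
$\xi=R_t^{-1}\xi_0/|R_t^{-1}\xi_0|$ and using \eqref{eq:R} again, we find
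\[
\mathcal T(t)\geq\frac{|\E(\xi_0\cdot X_0)^3|}{|R_t^{-1}\xi_0|^3}
\geq ce^{-3\beta_*t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
The measure $\rho_\infty$ is a minimizer and is stationary, by
Proposition~\ref{prop:min}. Proposition~\ref{prop:cov} and \eqref{eq:main}
with $p=2$ then give (2). A stationary measure equals its own limit, so it
is a minimizer. With Proposition~\ref{prop:min}, this gives (1). In the
setting of (3), we have $\Sigma_0\neq\Sigma_\infty$ and
$\kappa=2\beta_*(d-n)/(d-1)\leq2\beta_*$. So for $p=4$ both sides of
\eqref{eq:main} are of order $e^{-\kappa t}$.
\end{proof}

\subsection{Sharp rates under a sixth moment}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
Proposition~\ref{prop:cov} and \eqref{eq:main} with $p=6$ give (1), as well
as $W_2(\rho_t,\rho_\infty)\geq ce^{-\kappa t}$. Under \eqref{eq:skew},
\eqref{eq:third} adds the lower bound $ce^{-3\beta_*t}$, which proves (2).
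By \eqref{eq:kappa}, $\kappa\geq2d\beta_*$ if $n=d$, and $\kappa=2n\beta_*$
if $n<d$ and $\Sigma_0$ is isotropic. Thus $\kappa\geq4\beta_*$ in both
cases of (3). The assertion about third moments is contained in
\eqref{eq:third}.
\end{proof}

\begin{remark}[The order six is optimal]
Let $2\leq p<q<6$, and fix a nonzero $\Sigma_0\neq\Sigma_\infty$ in one of
the cases of Theorem~\ref{thm:third}(3). Choose a centered product measure
$\rho_0\in\cP_p(\R^d)$ with covariance $\Sigma_0$ and with
$\rho_0(x_1>z)\geq cz^{-q}$ for large $z$. The function
$h(x):=(x_1-t)_+$ is $1$-Lipschitz. We have $h(X_t)\geq t$ whenever
$r_1(t)(X_0)_1>2t$ and $(Z_t)_1\geq0$, and $r_1(t)\asymp e^{-\beta_*t}$. So,
for large $t$,
\[
W_2(\rho_t,\rho_\infty)\geq\|h\|_{L^2(\rho_t)}-\|h\|_{L^2(\rho_\infty)}
\geq c\,t^{1-q/2}e^{-q\beta_*t/2}-Ce^{-ct^2}.
\]
Since $q\beta_*/2<3\beta_*<\kappa$, Theorem~\ref{thm:third}(1) becomes false
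if $\cP_6$ is replaced by $\cP_p$.
\end{remark}

\appendix
\section{The Gaussian smoothing estimate}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
All constants here depend only on $d$ and $S$. Put
$V:=U\mathbf 1_{\{|U|\leq1\}}$ and $M:=\E[VV^\top]$. Since $2\leq p\leq6$,
both $\E|U-V|^2$ and $\E|V|^6$ are at most $\varepsilon^2$. Using $\E U=0$,
$|V|\leq1$, and $\Sigma-Q-M=\E[(U-V)(U-V)^\top]$, we deduce
\begin{equation}\label{eq:trunc}
|\E V|\leq\varepsilon,\qquad
|M|^2\leq\E|V|^4\leq\E|V|^3\leq\varepsilon,\qquad
0\leq\Sigma-Q-M\leq\varepsilon I_d.
\end{equation}
Replacing $U$ by $V$ costs at most $\varepsilon$ in $W_2$. So it suffices to
treat $V+Z$, whose density is $f(x)=\E\,g_Q(x-V)$.

The compact convex set $\mathcal K:=\{K:\frac12S\leq K\leq\frac54S\}$
contains $Q$, $Q+M$, and $S$. For $K\in\mathcal K$ and $|u|\leq1$, we have
$g_K(x-u)\leq C\exp(-\frac25x^\top S^{-1}x+C|x|)$. Differentiation in
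$(K,u)$ only multiplies $g_K(x-u)$ by a polynomial in $x$ with bounded
coefficients. Hence all such derivatives of order at most three are
$O(w(x))$, uniformly in $K$, $u$, and $x$, where
\[
w(x):=\exp\bigl(-\tfrac13x^\top S^{-1}x\bigr).
\]
Taylor's formula now gives, pointwise in $x$,
\begin{align*}
f&=g_Q-\E V\cdot\nabla g_Q+\tfrac12\tr(M\nabla^2g_Q)+O(\E|V|^3\,w),\\
g_{Q+M}&=g_Q+\tfrac12\tr(M\nabla^2g_Q)+O(|M|^2\,w),\\
g_{Q+M}&=g_S+O(|Q+M-S|\,w).
\end{align*}
The second line uses the heat equation
$\partial_\theta g_{Q+\theta M}=\frac12\tr(M\nabla^2g_{Q+\theta M})$.
Subtract it from the first line, so that the second-order terms cancel, and
add the third. By \eqref{eq:trunc},
\[
|f-g_S|\leq C\bigl(|\Sigma-S|+\varepsilon\bigr)w.
\]
Since $w^2/g_S=C\exp(-\frac16x^\top S^{-1}x)$ is integrable, the lemma
follows from \eqref{eq:tal}.
\end{proof}

\end{document}
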